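\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{A sharp Cohn-Vossen inequality for K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n$ be a complete K\"ahler manifold with nonnegative Ricci curvature and asymptotic volume ratio $\theta>0$. Assume that the K\"ahler form is $\partial\bar\partial$-exact, or that the scalar curvature $S$ decays quadratically. We prove that
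$\limsup_{R\to\infty}R^{2-2n}\int_{B(p,R)}S\le \frac{4\pi^n}{(n-1)!}(1-\theta)$.
Equality occurs for every $n$ and $\theta$. This determines the optimal constant in Yau's scalar curvature integral problem for these manifolds, which include all such metrics on $\bC^n$. The proof applies the Bochner formula to Wronskians of holomorphic functions on a tangent cone at infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Cohn-Vossen's inequality bounds the total scalar curvature of a complete noncompact surface of nonnegative curvature by $4\pi$. On the plane the total is exactly $4\pi(1-\theta)$, where $\theta$ is the asymptotic area ratio (see \cite{Sh}). Yau \cite{Y} asked for a version in real dimension $m$: if $\Ric\ge0$, does $R^{2-m}\int_{B(p,R)}S$ stay bounded as $R\to\infty$? The quantitative form of the problem asks for the best bound.

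Petrunin \cite{P} proved boundedness under nonnegative sectional curvature. For K\"ahler manifolds with nonnegative \emph{bisectional} curvature, G.~Liu \cite{L} obtained sharp relations among the scalar curvature integral, the volume ratio and the degrees of holomorphic functions. Under a lower bound on the \emph{Ricci} curvature alone, Liu--Sz\'ekelyhidi \cite{LS1} bounded the integral of $S$ over noncollapsed balls in polarized K\"ahler manifolds. Their constant comes from a compactness argument and depends on the lower bound for the volume.

In this paper we find the optimal constant under the Ricci hypothesis, for two classes of K\"ahler manifolds of maximal volume growth. It is the constant of the two-dimensional formula. In particular, it stays bounded as the volume ratio tends to zero.

\subsection{Statement of main results}

Throughout, $(M,g,\omega)$ is a complete K\"ahler manifold of complex dimension $n\ge2$ with $\Ric\geq 0$ and
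\[
\theta:=\lim_{R\to\infty}\frac{\Vol\, B(p,R)}{\pi^nR^{2n}/n!}>0 .
\]
We write $S$ and $\Delta$ for the Riemannian scalar curvature and Laplacian, and put $c_n=4\pi^n/(n-1)!$. This is $4\pi$ times the volume of the unit ball of $\bC^{n-1}$.

\begin{thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\omega=\ddb\psi$ for a smooth function $\psi$ on $M$;
\item[(b)] $S\le C\,d(p,\cdot)^{-2}$ for some constant $C$.
\end{enumerate}
Then
\begin{equation}\label{CV}
\limsup_{R\to\infty}\ \frac1{R^{2n-2}}\int_{B(p,R)}S\ \le\ c_n(1-\theta).
\end{equation}
For every $n$ and every $\theta\in(0,1]$, equality holds for some metric on $\bC^n$.
\end{thm}

No growth condition is imposed on $\psi$. On a Stein manifold every exact real $(1,1)$-form has a global potential, so we get:

\begin{cor}
Inequality \eqref{CV} holds for every complete K\"ahler metric with $\Ric\ge0$ and maximal volume growth on a Stein manifold with $H^2(M,\bR)=0$.
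\end{cor}

Theorem \ref{main} follows from a comparison theorem on a tangent cone at infinity $(X,o)$. Along a subsequence, the rescaled measures $S\,d\mathrm{vol}$ converge to a Radon measure $\mu$ on $X$ (Corollary \ref{mass}). Define $a\ge0$ by
\[
\mu(\overline B(o,1))=c_n\theta a .
\]
Let $d_1\le d_2\le\cdots$ be the degrees of the homogeneous holomorphic functions on $X$, with multiplicity (Section \ref{secvol}). Let $e_1\le e_2\le\cdots$ list the numbers $|\alpha|+a\alpha_n$ for $\alpha\in\mathbb Z_{\ge0}^n$. These are the corresponding degrees on the product of $\bC^{n-1}$ with a flat cone of angle $2\pi/(1+a)$.

\begin{thm}\label{degrees}
Under the assumptions of Theorem \ref{main}, we have $d_1+\dots+d_N\ge e_1+\dots+e_N$ for every $N$.
\end{thm}

To prove this, we attach to $N$ homogeneous functions their Wronskian, a holomorphic tensor $W$. It is a combination of wedge products of $N$ \emph{distinct} monomials, so it involves every coordinate direction many times. The Bochner formula for $W$ therefore controls the full scalar curvature, even where the Ricci form has rank one. The homogeneity of $W$ then gives Theorem \ref{degrees}. Since the degrees detect the volume of $X$, we obtain $\theta(1+a)\le1$, which is \eqref{CV}.

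Several ingredients come from earlier work. Counting jets at a smooth point underlies Fujita's volume bound for K\"ahler--Einstein Fano manifolds \cite{F}. Ran and Clemens \cite{RC} bounded degrees of Fano varieties by playing differential operators against positivity of the tangent bundle. That the degrees detect the volume of a smooth cone is due to Martelli--Sparks--Yau \cite{MSY}. The analysis on singular cones follows \cite{DS,LS1,LS2}. In particular, Section \ref{seccodim} adapts arguments of \cite{CDS,LS1}, and the mere finiteness of the left side of \eqref{CV} is essentially contained in \cite{LS1}.

We do not treat $\theta=0$, nor manifolds satisfying neither (a) nor (b); see Section \ref{secq}.

\section{Preliminaries}

Our normalization is $\omega=\ddb(|z|^2/2)$ on $\bC^n$, so K\"ahler potentials satisfy $\Delta\varphi=2n$. The Euclidean Sobolev inequality, the mean value inequality and the Cheng--Yau gradient estimate hold uniformly on all rescalings of $M$. So does the following form of the weak Harnack inequality, for some $q_0>1$:
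\begin{itemize}
\item[(H)] If $v\le C$ is subharmonic on $B(x,2)$ and $\sup_{B(x,1)}v\ge-C$, then $\|v\|_{L^{q_0}(B(x,3/2))}\le C'$.
\end{itemize}

\subsection{Limit cones}

Consider pointed Gromov--Hausdorff limits $(X,o)$ of sequences $(M_i,g_i,p_i)=(M,\lambda_i^{-2}g,p_i)$. We call $X$ a \emph{limit cone} if it is a metric cone with vertex $o$, and we write $r=d(o,\cdot)$. We pass to subsequences freely. Let $\bC_\beta$ denote the flat two-dimensional cone of angle $2\pi\beta$. We use the following facts.

\begin{itemize}
\item[(L1)] \cite{CC1,CC2} The volume measures converge, and almost every point of $X$ has tangent cone $\bR^{2n}$. Tangent cones at infinity are limit cones, with $\Vol\,B(o,1)=\theta\pi^n/n!$. A limit cone that splits off $\bR^{2n-2}$ equals $\bR^{2n-2}\times\bC_\beta$ with $0<\beta\le1$. If the Ricci curvatures of $M_i$ are uniformly bounded near some point of the axis, then $\beta=1$ \cite{CN}.

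\item[(L2)] \cite{CC1} Let $X$ be a limit cone. For each $R$ there are uniformly Lipschitz functions $u_i\to r^2/2$ on $B(p_i,R)$ with $\Delta u_i=2n$ and $E_i:=\nabla^2u_i-g_i\to0$ in $L^2$. On balls of radius $s$ there are cutoff functions with $s|\nabla\chi|+s^2|\Delta\chi|\le C$.

\item[(L3)] \cite{CC2,Ho} Locally uniform limits of harmonic functions are harmonic, and the inner products of their gradients converge strongly in $L^q_{\rm loc}$ for $q<\infty$. A harmonic function on a limit cone has an expansion, orthogonal on each sphere about $o$, into homogeneous harmonic functions. Their degrees form a discrete set with finite multiplicities \cite{Di}.

\item[(L4)] \cite{CJN} A ball $B(x,s)$ is \emph{$(k,\epsilon)$-symmetric} if it is $\epsilon s$-close to the ball of radius $s$ about the vertex of a cone splitting off $\bR^k$. Consider the set of $x\in B(p_i,R)$ for which no ball $B(x,s)$ with $\delta\le s<1$ is $(k,\epsilon)$-symmetric. Its $\delta$-neighborhood has volume at most $C(n,\theta,\epsilon,R)\,\delta^{2n-k+1}$. The same holds in $X$.
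\end{itemize}

A \emph{test function} on $X$ will mean a compactly supported smooth function of $r^2$ and of finitely many limits of the cutoff functions in (L2). A test function $\chi$ is a uniform limit of functions $\chi_i$ with uniformly bounded gradient and Laplacian, and $\Delta\chi_i\to\Delta\chi$ weakly. Test functions provide partitions of unity.

\subsection{Holomorphic charts}

\begin{thm}[{\cite[Theorem 1.4]{LS1}}]\label{LS}
For each $\delta>0$ there is $\epsilon>0$ with the following property. Suppose that $B(x,\epsilon^{-1})\subset M_i$ is $\epsilon$-close to a Euclidean ball. Then there is a holomorphic chart $F:B(x,1)\to\bC^n$ that is a $\delta$-Gromov--Hausdorff approximation onto its image. Moreover $\omega_i=\ddb\varphi$ on $B(x,1)$ with $|\varphi-d(x,\cdot)^2/2|<\delta$.
\end{thm}

These charts are harmonic. For small $\delta$ they are therefore uniformly bi-H\"older on a smaller ball, by the canonical Reifenberg theorem of \cite{CJN}.

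Fix a small $\epsilon_0>0$, and let $\cR\subset X$ be the open set of points with volume density greater than $1-\epsilon_0$. Small balls about these points are almost Euclidean. Hence $\cR$ is covered by limits of the above charts, which we call \emph{regular charts}. They are homeomorphisms onto their images and their transition maps are limits of holomorphic maps. So $\cR$ is a complex manifold, on which limits of holomorphic functions are holomorphic. The local potentials also converge.

The set $\cR$ is invariant under dilations. By (L1) and (L4), the $\delta$-neighborhood of $X\setminus\cR$ has locally volume $O(\delta^2)$. In particular $\cR$ has full measure and is connected \cite{CC2}.

We also need charts that may cross the singular set. Let $\bB\subset\bC^n$ be the unit ball.

\begin{defn}
A \emph{$\Lambda$-chart of radius $s$} at $x$ is a biholomorphism $G:U\to\bB$ such that:
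\begin{itemize}
\item $B(x,2s)\subset G^{-1}(\frac12\bB)$ and $U\subset B(x,\Lambda s)$;
\item $|dG|\le\Lambda/s$ on $U$, and $G(B(x,s))$ contains a ball of radius $1/\Lambda$;
\item the K\"ahler form has a potential on $U$ bounded in absolute value by $\Lambda s^2$.
\end{itemize}
\end{defn}

For such a chart, rescaled so that $s=1$, put $v_G=\log|dG^1\wedge\dots\wedge dG^n|^2$. Then $\Delta v_G=S\geq 0$ and $v_G\le C$. Also $\int_{B(x,1)}e^{v_G}\ge C^{-1}$ by change of variables. Using (H) and a cutoff function, we obtain
\begin{equation}\label{local}
\|v_G\|_{L^1(B(x,3/2))}\le C,\qquad \int_{B(x,1)}S\le C .
\end{equation}

\section{Holomorphic functions on limit cones}

In this section $X$ is any limit cone. Neither (a) nor (b) is used. Let $\cO(X)$ be the space of holomorphic functions on $\cR$ that are bounded on bounded sets.

\subsection{Approximately holomorphic functions}

\begin{lem}\label{approx}
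\begin{enumerate}
\item Suppose that $f_i$ is bounded in $L^2_{\rm loc}$ and $\db f_i\to0$ in $L^2_{\rm loc}$, over an open subset of $X$. Then a subsequence converges in $L^2_{\rm loc}$ to a harmonic function that is holomorphic at the points of $\cR$.
\item Every $f\in\cO(X)$ is such a limit over $X$. In particular $f$ extends harmonically to $X$.
\item Let $G_i$ be $\Lambda$-charts of radii $s_i\to s>0$ at points $q_i\to q$, converging to $G$ on $B(q,2s)$. Then each $f\in\cO(X)$ equals $h\circ G$ there, where $h$ is holomorphic on $\bB$ and $\|h\|_{L^2(\bB)}\le C(n,\Lambda)\sup_{B(q,2\Lambda s)}|f|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On a ball, solve $\Delta w_i=\Delta f_i$ with $w_i\in W^{1,2}_0$. Since $\Delta$ is a multiple of $\db^*\db$, we have $\|\nabla w_i\|\le C\|\db f_i\|\to0$. The harmonic functions $f_i-w_i$ subconverge locally uniformly. On a small coordinate ball in a regular chart we can instead solve $\db w_i=\db f_i$ with $\|w_i\|\to0$. This is H\"ormander's estimate \cite{De}, with the bounded potential as weight and $\Ric\ge0$. So the limit is holomorphic.

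(2) Fix a large ball. By the $O(\delta^2)$ volume bound, a logarithmic cutoff of $d(\cdot,X\setminus\cR)$ gives a function $\eta$ vanishing near $X\setminus\cR$, with $\|1-\eta\|$ and $\|\nabla\eta\|$ as small as we like in $L^2$ of this ball. Define $\eta_i$ in the same way, using subsets of $M_i$ converging to $X\setminus\cR$. Transfer $f$ to $M_i$ through finitely many regular charts, patch with uniformly Lipschitz partitions of unity, and multiply by $\eta_i$. The local transfers differ by $o(1)$ uniformly on overlaps. So the resulting $f_i$ satisfies $\|\db f_i\|\le C\|\nabla\eta_i\|+o(1)$, and we take a diagonal sequence.

(3) Correct the functions from (2) by H\"ormander's estimate on the domain of $G_i$. This gives holomorphic functions $h_i\circ G_i$ with the same limit. The bound on $|dG_i|$ controls $\|h_i\|_{L^2(\bB)}$ as stated, and Montel's theorem applies.
\end{proof}

\begin{lem}\label{dil}
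The dilations of $\cR$ are holomorphic. If $\varphi$ is the limit potential on a regular chart, then $r^2/2-\varphi$ is pluriharmonic.
\end{lem}

\begin{proof}
Let $F_i\to F$ be a regular chart. As $F_i^j$ is holomorphic, $|\db\langle\nabla u_i,\nabla F_i^j\rangle|\le C|E_i|$. By (L3) and Lemma \ref{approx}, the limit $r\partial_rF^j$ agrees almost everywhere with a holomorphic function. So dilation is the flow of a holomorphic vector field along almost every ray, and hence everywhere by continuity.

Next, $\ddb(u_i-\varphi_i)=\ddb u_i-\omega_i$ tends to zero in $L^2(g_i)$. Smooth test forms pulled back by $F_i$ are bounded with respect to $g_i$. So $\ddb(r^2/2-\varphi)=0$ as a current.
\end{proof}

\subsection{An $L^2$ estimate}

The weight $u_i$ need not be plurisubharmonic, but it still lets us solve the $\db$-equation approximately. In the next lemma, norms of $\alpha_i$, $\gamma$ and $v$ are taken with the weight $e^{-u_i}$.

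\begin{lem}\label{hor}
Let $\alpha_i$ be $\db$-closed $(0,1)$-forms supported in $B(p_i,R_0)$ with $\|\alpha_i\|\le\varepsilon$. Then there are $R_i\to\infty$ and functions $v_i$ on $B(p_i,R_i)$ with $\|v_i\|\le C(n)\varepsilon$ and $\|\db v_i-\alpha_i\|\to0$.
\end{lem}

\begin{proof}
Fix $R>2R_0+1$. The function $P=|\nabla u_i|^2-2u_i$ satisfies $\Delta P\ge2|E_i|^2$ and $|\nabla P|\le C_R|E_i|$. Let $w$ have compact support in $B(p_i,R)$. Integrating against $w^2$ gives $\int|E_i|^2w^2\le C_R\int|\nabla w|^2$. By the H\"older and Sobolev inequalities, for each $\delta>0$,
\begin{equation}\label{small}
\int|E_i|w^2\le\delta\int w^2+C_R\,\Vol\{|E_i|>\delta\}^{1/(2n)}\int|\nabla w|^2 .
\end{equation}
The last coefficient tends to zero as $i\to\infty$.

Let $\Theta$ be the endomorphism defined by $\ddb u_i$, so that $\Theta=\mathrm{Id}+O(|E_i|)$ and $\operatorname{tr}\Theta=n$. For a compactly supported $(0,1)$-form $\gamma$, the two Bochner--Kodaira formulas read
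\begin{align*}
\|\db\gamma\|^2+\|\db^*\gamma\|^2
&=\|\nabla^{0,1}\gamma\|^2+\langle(\Theta+\Ric)\gamma,\gamma\rangle\\
&=\|\nabla^{1,0}\gamma\|^2+\langle(\Theta-n)\gamma,\gamma\rangle .
\end{align*}
Average them with weights $1-\frac1{2n}$ and $\frac1{2n}$. The result is at least
\[
\tfrac1{2n}\|\nabla\gamma\|^2+\tfrac12\|\gamma\|^2-C\int|E_i||\gamma|^2e^{-u_i}.
\]
Apply Kato's inequality and \eqref{small} to $w=|\gamma|e^{-u_i/2}$. For large $i$ we get
\begin{equation}\label{gap}
\|\gamma\|^2\le C(n)\big(\|\db\gamma\|^2+\|\db^*\gamma\|^2\big).
\end{equation}

Now let $v$ minimize $\|v\|^2+R\|\db v-\alpha_i\|^2$ on $B(p_i,R)$, with no boundary condition, and put $\gamma=R(\alpha_i-\db v)$. In the interior $\db\gamma=0$ and $\db^*\gamma=v$. Varying in the direction of $v$ gives
\[
\|v\|^2+R^{-1}\|\gamma\|^2=\langle\gamma,\alpha_i\rangle .
\]
Take a cutoff $\zeta$ equal to $1$ on $B(p_i,R/2)$ with $|\nabla\zeta|\le C/R$. By \eqref{gap},
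\[
\|\zeta\gamma\|^2\le C\big(\|v\|^2+R^{-2}\|\gamma\|^2\big)\le C\langle\gamma,\alpha_i\rangle\le C\varepsilon\|\zeta\gamma\| .
\]
Hence $\|v\|\le C\varepsilon$ and $\|\db v-\alpha_i\|^2\le C\varepsilon^2/R$. Let $R=R_i$ tend to infinity slowly.
\end{proof}

\subsection{Degrees and volume}\label{secvol}

Let $\cH=\cO(X)\cap L^2(X,e^{-r^2/2})$. Its elements are harmonic, so it is a Hilbert space. For $0<\lambda<1$ put $D_\lambda f(x)=f(\lambda x)$. By (L3), $D_\lambda$ is a compact self-adjoint operator on the harmonic functions in $L^2(X,e^{-r^2/2})$. By Lemma \ref{dil} it preserves $\cH$. So $\cH$ has an orthonormal basis of homogeneous functions $f_j$, of degrees $d_1\le d_2\le\cdots$.

\begin{prop}\label{weyl}
If $X$ is a tangent cone at infinity, then $\displaystyle\liminf_{\lambda\to1}\,(1-\lambda^2)^n\sum_j\lambda^{2d_j}\ge\theta$.
\end{prop}

\begin{proof}
Put $K=\sum_j|f_j|^2e^{-r^2/2}$. We claim that, if $y$ has tangent cone $\bR^{2n}$, then
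\begin{equation}\label{berg}
\liminf_{t\to\infty}K(ty)\ge(2\pi)^{-n}.
\end{equation}
Fix a large $T$ and let $x=ty$. For large $t$, Theorem \ref{LS} gives a coordinate ball in $\cR$ containing $B(x,3T)$, with a potential $\varphi=d(x,\cdot)^2/2+o(1)$. By Lemma \ref{dil} there is a holomorphic function $f$ on it with $|f|^2e^{-r^2/2}=e^{-\varphi}$.

Let $\chi$ be a cutoff of $d(x,\cdot)$ between the radii $T$ and $2T$. Bishop's inequality gives $\|\chi f\|^2\le(2\pi)^n+o(1)$ and $\|f\nabla\chi\|\le\varepsilon(T)$, where $\varepsilon(T)\to0$ as $T\to\infty$. Transfer $\chi f$ to $M_i$ and apply Lemma \ref{hor} to its $\db$. By Lemma \ref{approx} we obtain $\tilde f\in\cH$ with $\|\tilde f-\chi f\|\le C\varepsilon(T)$.

On $B(x,1)$, the function $|\tilde f-f|^2e^{-r^2/2}=|\tilde f/f-1|^2e^{-\varphi}$ is a uniform limit of functions $w_i\ge0$ with $\Delta w_i\ge-2nw_i$. By the mean value inequality, its value at $x$ is at most $C\varepsilon(T)^2$. Since $K(x)\ge|\tilde f(x)|^2e^{-r(x)^2/2}/\|\tilde f\|^2$, the claim follows.

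Set $\sigma=\lambda^{-2}-1$. Changing variables by dilations gives
\[
\sum_j\lambda^{2d_j}=\sum_j\|D_\lambda f_j\|^2
=\lambda^{-2n}\int_XK\,e^{-\sigma r^2/2}
=(1-\lambda^2)^{-n}\int_XK(\sigma^{-1/2}y)\,e^{-r(y)^2/2}\,dy .
\]
We conclude by \eqref{berg}, Fatou's lemma and $\int_Xe^{-r^2/2}=(2\pi)^n\theta$.
\end{proof}

\section{Charts across singularities of codimension two}\label{seccodim}

In the extremal examples, all of $\mu$ is carried by the singular set of real codimension two. So we need holomorphic coordinates there. This is the only place where (a) or (b) enters.

\begin{prop}\label{chart}
Assume (a) or (b). There are $\epsilon,\Lambda>0$ such that, whenever $B(x,s)\subset M$ is $(2n-2,\epsilon)$-symmetric, $x$ has a $\Lambda$-chart with radius in $[s/\Lambda,s]$.
\end{prop}

\begin{proof}
Suppose that $B(p_i,s_i)$ is a counterexample for $\epsilon=i^{-2}$ and $\Lambda=i$. Rescale by $\lambda_i=s_i/i$. The limit is $X=\bR^{2n-2}\times\bC_\beta$. It suffices to find, along a subsequence, $\Lambda$-charts of radius $1$ at $p_i\in M_i$ with $\Lambda$ independent of $i$.

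If $\beta=1$, Theorem \ref{LS} provides them. Under (b), the Ricci curvatures are locally uniformly bounded away from at most one point of $X$, so $\beta=1$ by (L1). We may thus assume (a) and $\beta<1$. Let $X^\circ\subset\cR$ be the complement of the axis, and let $\varrho$ be the distance to the axis.

\emph{Step 1: the complex structure.} Near a point of $X^\circ$, Euclidean coordinates are limits of harmonic functions $b_i^k$ whose Hessians tend to zero in $L^2$ \cite{CC1}. As $J$ is parallel, the Poincar\'e inequality shows that $\langle J\nabla b_i^k,\nabla b_i^l\rangle$ subconverges in $L^2$ to a constant orthogonal complex structure. Its complex linear functions are holomorphic by Lemma \ref{approx}(1). So the complex structure of $X^\circ$ is parallel. It commutes with the holonomy around the axis and hence preserves both factors. Thus $X^\circ=\bC^{n-1}\times\bC^*$, with coordinates $(z,w)$ such that $|w|=\varrho^{1/\beta}$. These extend to a homeomorphism $G:X\to\bC^n$.

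\emph{Step 2: lifting sections.} Let $L_i$ be the trivial line bundle on $M_i$ with metric $\exp(-\lambda_i^{-2}\psi)$. Its curvature is $\omega_i$. On each coordinate ball of a regular chart it has a holomorphic frame of squared norm $e^{-\varphi_i}$. The transition functions are bounded, so they converge and define a Hermitian holomorphic line bundle $L$ on $X^\circ$. By Lemma \ref{dil}, its metric becomes flat after multiplication by $e^{r^2/2}$. Hence $L^m$ has a holomorphic frame $\tau_m$ with
\[
|\tau_m|=|w|^{a_m}e^{-mr^2/4},
\]
where $a_m\in[0,1)$ is the fractional part of $ma_1$. Choose $m\ge1$ with $a_m<\beta$.

Let $h$ be a polynomial in $(z,w)$. Cut $h\tau_m$ off near the axis and near infinity, and transfer it to $M_i$ as in Lemma \ref{approx}(2), using the local frames. Correct the result by H\"ormander's estimate for $L_i^m$ on the complete manifold $M_i$. A diagonal sequence gives global holomorphic sections, bounded in $L^2$, that converge to $h\tau_m$ on $X^\circ$. By Moser iteration, which needs only the Sobolev inequality and $\Ric\ge0$, these sections and their covariant derivatives are uniformly bounded (cf.\ \cite{DS}). Their norms therefore converge locally uniformly on $X$ to a Lipschitz function. For $h=1$ this says that $\varrho^{a_m/\beta}$ is locally Lipschitz. So $a_m=0$.

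\emph{Step 3: the chart.} The lift $\sigma_i$ of $\tau_m$ is now bounded away from zero on each fixed ball, for large $i$. So $-\frac1m\log|\sigma_i|^2$ is a uniformly bounded potential there. Dividing the lifts of $z_j\tau_m$ and $w\tau_m$ by $\sigma_i$, we get holomorphic maps $G_i$ converging locally uniformly to $G$, with locally bounded gradients.

Choose a ball $D\subset\bC^n$ about $0$ with $G(B(o,3))\subset\frac12D$. Then choose $R$ with $G^{-1}(\overline D)\subset B(o,R-1)$. For large $i$ the map
\[
G_i:\ G_i^{-1}(D)\cap B(p_i,R)\longrightarrow D
\]
is proper. Its fibers are finite, since $\psi$ is strictly plurisubharmonic. Fix $y\in D\cap G(X^\circ)$. All preimages of $y$ tend to $G^{-1}(y)$, and in a regular chart around that point $G_i$ converges to a biholomorphism. So the map has degree one and is a biholomorphism. Scaling $D$ to $\bB$ gives the required chart.
\end{proof}

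From now on we assume (a) or (b), and $X$ is a tangent cone at infinity, so $p_i=p$ and $\lambda_i\to\infty$. Let $\rho_i(x)>0$ be the supremum of the radii $s\le1$ of $\Lambda$-charts at $x\in M_i$. We may assume that, for each $\delta=2^{-k}$, the sets $\{\rho_i\ge\delta\}$ converge to a closed set $A_\delta\subset X$.

\begin{cor}\label{mass}
The measures $S_{g_i}d\mathrm{vol}_{g_i}$ subconverge to a Radon measure $\mu$ on $X$. For each $R$, the set $B(o,R)\setminus A_\delta$ has $\mu$-measure at most $C_R\delta$, and its $\delta$-neighborhood has volume at most $C_R\delta^3$.
\end{cor}

\begin{proof}
By Proposition \ref{chart} and (L4), the $\delta$-neighborhood of $Z_{i,\delta}=\{\rho_i<\delta\}\cap B(p_i,R)$ has volume at most $C\delta^3$. By Vitali's lemma, cover $Z_{i,\delta}$ by balls $B(x_j,s_j)$ centered in $Z_{i,\delta}$, where $s_j>\rho_i(x_j)/2$ is the radius of a $\Lambda$-chart and the balls $B(x_j,s_j/5)$ are disjoint. At most $C2^{(2n-3)l}$ of the radii lie in $(2^{-l-1},2^{-l}]$. By \eqref{local},
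\[
\int_{Z_{i,\delta}}S_{g_i}\le C\sum_js_j^{2n-2}\le C\delta .
\]
Taking $\delta=2$ bounds the total mass on $B(p_i,R)$. Both estimates pass to the limit, because $X\setminus A_\delta$ is open.
\end{proof}

\section{Proof of main theorems}

\subsection{The Bochner formula for a Wronskian}

Let $f_1,\dots,f_N$ be a basis of a space $V$ of holomorphic functions on a connected complex $n$-manifold. Filter $V$ by the order of vanishing at a variable point. On a dense open set this gives subbundles $V^j$ of the trivial bundle, and taking leading terms embeds $V^j/V^{j+1}$ in $\mathrm{Sym}^j\Omega^1$. Let $n_j$ be the rank of $V^j/V^{j+1}$, and put $Y=\sum_jjn_j$. The \emph{Wronskian} $W$ is the image of $f_1\wedge\dots\wedge f_N$ under
\[
\det V=\bigotimes_j\det(V^j/V^{j+1})\longrightarrow\bigotimes_j{\textstyle\bigwedge^{n_j}}\mathrm{Sym}^j\Omega^1\subset(\Omega^1)^{\otimes Y}.
\]
In local coordinates its coefficients are the determinants $\det(\partial^\alpha f_k/\alpha!)_{\alpha\in I,\,k\le N}$, where $I$ contains exactly $n_j$ multi-indices of length $j$ for each $j$. So $W$ extends to a holomorphic tensor on the whole manifold. It is not identically zero, and its formation commutes with local biholomorphisms. Define
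\begin{equation}\label{defb}
b=\min\Big\{\sum_{\alpha\in I}\alpha_n\ :\ I\subset\mathbb Z_{\ge0}^n,\ \#I=N,\ \sum_{\alpha\in I}|\alpha|=Y\Big\}.
\end{equation}

\begin{lem}\label{boch}
For any K\"ahler metric with $\Ric\ge0$ we have $\Delta\log|W|^2\ge bS$ in the sense of distributions.
\end{lem}

\begin{proof}
The Bochner formula gives $\Delta\log|W|^2\ge2\langle\Ric\cdot W,W\rangle/|W|^2$, where $\Ric$ acts on tensors as a derivation. At a point, choose a unitary coframe in which $\Ric$ is diagonal, with eigenvalues $\kappa_l\ge0$. Then $S=2\sum_l\kappa_l$. The tensor $W$ is a combination of the mutually orthogonal tensors indexed by the sets $I$ above. On the tensor indexed by $I$, $\Ric$ acts by $\sum_l\kappa_l\sum_{\alpha\in I}\alpha_l$. The conditions in \eqref{defb} are symmetric in the coordinates, so each inner sum is at least $b$. The zeros of $W$ contribute a nonnegative measure.
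\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{degrees}]
Let $W$ be the Wronskian of $f_1,\dots,f_N\in\cH$ on the connected manifold $\cR$. Its norm is defined almost everywhere through the inner products of the gradients of local coordinates. Dilation by $\lambda$ is holomorphic and multiplies $W$ by $\lambda^{d_1+\dots+d_N}$. So $|W|$ is homogeneous of degree
\[
\kappa=d_1+\dots+d_N-Y .
\]
Let $\cG$ be the union of the balls $B(q,\delta/2)$ over all $\delta$ and all $q\in A_\delta$, and put $\Sigma=X\setminus\cG$. By Corollary \ref{mass}, $\mu(\Sigma)=0$, and the $\delta$-neighborhood of $\Sigma$ has locally volume $O(\delta^3)$.

\emph{Step 1: inequalities on $\cG$.} Let $q\in A_\delta\cap B(o,R)$. Take $\Lambda$-charts $G_i\to G$ at points $q_i\to q$, with radii tending to some $s\in[\delta/2,1]$. Write $f_k=h_k\circ G$ as in Lemma \ref{approx}(3).

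The map $G$ is locally biholomorphic on $\cR\cap B(q,s)$. Indeed, in a regular chart the Jacobians of $G_i$ have no zeros, and their squared moduli are at least $ce^{v_{G_i}}$. By \eqref{local} they do not tend to zero identically, so Hurwitz's theorem applies. It follows that the Wronskian $W'$ of $h_1,\dots,h_N$ has the same ranks $n_j$ as $W$, and that $W=G^*W'$ on $\cR\cap B(q,s)$.

Put $W_i=G_i^*W'$. This is the Wronskian of the functions $h_k\circ G_i$ on a smooth domain in $M_i$, so Lemma \ref{boch} applies to it. Cauchy's estimates on $\bB$ and the bound on $|dG_i|$ give $|W_i|\le C\delta^{-Y}$ on the doubled chart ball. Here $C$ depends on $R$ and the $f_k$, but not on $q$ or $\delta$. By (L3), $|W_i|^2\to|W|^2$ strongly in $L^1$ on $B(q,s)$.

Near a point of $B(q,s)$ where $W'\circ G\ne0$, we have $|W_i|^2\ge ce^{Yv_{G_i}}$. So \eqref{local} and (H) bound $\log|W_i|^2$ in $L^{q_0}$. Consequently $|W|>0$ almost everywhere and $\log|W_i|^2\to\log|W|^2$ in $L^1$ on $B(q,s)$. The functions $|W_i|^{2\epsilon}$ are also subharmonic for $\epsilon>0$. Using a partition of unity, we conclude that every test function $\chi\ge0$ supported in $\cG$ satisfies
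\begin{equation}\label{onG}
\int\log|W|^2\,\Delta\chi\ \ge\ b\int\chi\,d\mu,\qquad \int|W|^{2\epsilon}\Delta\chi\ \ge\ 0 .
\end{equation}

\emph{Step 2: removing $\Sigma$.} We have $|W|\le C\delta^{-Y}$ almost everywhere on $A_\delta\cap B(o,R)$. By Corollary \ref{mass}, $|W|^{2\epsilon}\in L^4_{\rm loc}(X)$ for small $\epsilon>0$. Summing the cutoffs of (L2) over a $\delta$-net gives functions $\eta_\delta$ that vanish near $\Sigma$, equal $1$ outside its $C\delta$-neighborhood, and satisfy $\delta|\nabla\eta_\delta|+\delta^2|\Delta\eta_\delta|\le C$. For any test function $\chi\ge0$, H\"older's inequality gives
\[
\int|W|^{2\epsilon}\,\big|\Delta(\chi\eta_\delta)-\Delta\chi\big|\le C\delta^{-2}(\delta^3)^{3/4}\longrightarrow0 .
\]
So the second inequality in \eqref{onG} holds for all test functions $\chi\ge0$ on $X$.

\emph{Step 3: using homogeneity.} Let $\chi=\chi(r)\ge0$ be a test function that is constant near $o$. Let $0\le\eta\le1$ be a test function supported in $\cG$. Step 2, applied to $\chi(1-\eta)$, gives
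\[
\int\frac{|W|^{2\epsilon}-1}{\epsilon}\,\Delta(\chi\eta)\ \le\ \frac1\epsilon\int|W|^{2\epsilon}\Delta\chi
\ =\ 2\kappa\,(2\epsilon\kappa+2n-2)\int\frac{\chi\,|W|^{2\epsilon}}{r^2}.
\]
The equality is integration by parts along rays, valid for small $\epsilon$. Let $\epsilon\to0$, using dominated convergence on both sides. By \eqref{onG},
\[
b\int\chi\eta\,d\mu\ \le\ 4(n-1)\kappa\int\chi\,r^{-2}.
\]
Let $\eta$ increase to $1$ on $\cG$, and recall that $\mu(\Sigma)=0$. Then let $\chi$ decrease to the indicator function of $\overline B(o,1)$. Since $4(n-1)\int_{B(o,1)}r^{-2}=c_n\theta$, we obtain $ab\le\kappa$. If $I$ attains the minimum in \eqref{defb}, this reads
\[
d_1+\dots+d_N\ \ge\ Y+ab\ =\ \sum_{\alpha\in I}\big(|\alpha|+a\alpha_n\big)\ \ge\ e_1+\dots+e_N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\lambda_i\to\infty$ realizing the upper limit in \eqref{CV}. That upper limit is then at most $\mu(\overline B(o,1))=c_n\theta a$.

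For $0<\lambda<1$, the function $\Phi(t)=\lambda^{2t}$ is convex, so $\Phi(e_j)-\Phi(d_j)\ge-\Phi'(d_j)(d_j-e_j)$. The numbers $-\Phi'(d_j)$ are positive and nonincreasing. Summation by parts and Theorem \ref{degrees} therefore give
\[
\sum_j\lambda^{2d_j}\ \le\ \sum_j\lambda^{2e_j}=\frac1{(1-\lambda^2)^{n-1}(1-\lambda^{2(1+a)})}.
\]
Multiply by $(1-\lambda^2)^n$ and let $\lambda\to1$. Proposition \ref{weyl} yields $\theta\le1/(1+a)$, that is, $\theta a\le1-\theta$. This proves \eqref{CV}. The statement about equality is the example below.
\end{proof}

\subsection{Examples}

\begin{exmp}
Given $\theta\in(0,1]$, let $Z$ be $\bC$ with the metric $(1+|w|^2)^{\theta-1}|dw|^2$. It is complete, has nonnegative curvature and asymptotic area ratio $\theta$, and $\int_ZS=4\pi(1-\theta)$. The product $M=\bC^{n-1}\times Z$ satisfies (a) and has volume ratio $\theta$. By Fubini's theorem and monotone convergence,
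\[
\frac1{R^{2n-2}}\int_{B(0,R)}S=\frac{\pi^{n-1}}{(n-1)!}\int_ZS\,\Big(1-\frac{d(0,\cdot)^2}{R^2}\Big)_+^{n-1}\longrightarrow c_n(1-\theta).
\]
Here $X=\bC^{n-1}\times\bC_\theta$ and $1+a=1/\theta$. So equality also holds in Theorem \ref{degrees} for every $N$.
\end{exmp}

\section{A question}\label{secq}

\noindent\textbf{Question.} Does \eqref{CV} hold for every complete K\"ahler manifold with $\Ric\ge0$ and $\theta>0$?

\medskip
Our proof applies whenever the conclusion of Proposition \ref{chart} holds. By Theorem \ref{LS} this includes all manifolds with $\theta$ close enough to $1$. In general, what is missing is control of the curvature that concentrates along singularities of codimension two. For $\theta=0$, some further hypothesis is necessary: on $\mathbb P^1\times\bC^{n-1}$ the left side of \eqref{CV} equals $2c_n$.

\begin{thebibliography}{CJN}
\bibitem[CC1]{CC1} J. Cheeger, T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).
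\bibitem[CC2]{CC2} J. Cheeger, T. Colding, On the structure of spaces with Ricci curvature bounded below I, II, III, J. Differential Geom. 46 (1997) and 54 (2000).
\bibitem[CJN]{CJN} J. Cheeger, W. Jiang, A. Naber, Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below, Ann. of Math. 193 (2021).
\bibitem[CN]{CN} J. Cheeger, A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, Ann. of Math. 182 (2015).
\bibitem[CDS]{CDS} X. Chen, S. Donaldson, S. Sun, K\"ahler--Einstein metrics on Fano manifolds II, J. Amer. Math. Soc. 28 (2015).
\bibitem[De]{De} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ec. Norm. Sup. 15 (1982).
\bibitem[Di]{Di} Y. Ding, Heat kernels and Green's functions on limit spaces, Comm. Anal. Geom. 10 (2002).
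\bibitem[DS]{DS} S. Donaldson, S. Sun, Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, Acta Math. 213 (2014); II, J. Differential Geom. 107 (2017).
\bibitem[F]{F} K. Fujita, Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds, Amer. J. Math. 140 (2018).
\bibitem[Ho]{Ho} S. Honda, Ricci curvature and $L^p$-convergence, J. Reine Angew. Math. 705 (2015).
\bibitem[L]{L} G. Liu, Complete K\"ahler manifolds with nonnegative Ricci curvature, preprint, 2024.
\bibitem[LS1]{LS1} G. Liu, G. Sz\'ekelyhidi, Gromov--Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below, Geom. Funct. Anal. 32 (2022).
\bibitem[LS2]{LS2} G. Liu, G. Sz\'ekelyhidi, Gromov--Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below II, Comm. Pure Appl. Math. 74 (2021).
\bibitem[MSY]{MSY} D. Martelli, J. Sparks, S.-T. Yau, Sasaki--Einstein manifolds and volume minimisation, Comm. Math. Phys. 280 (2008).
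\bibitem[P]{P} A. Petrunin, An upper bound for the curvature integral, St. Petersburg Math. J. 20 (2009).
\bibitem[RC]{RC} Z. Ran, H. Clemens, A new method in Fano geometry, Int. Math. Res. Not. (2000).
\bibitem[Sh]{Sh} K. Shiohama, Total curvatures and minimal areas of complete open surfaces, Proc. Amer. Math. Soc. 94 (1985).
\bibitem[Y]{Y} S.-T. Yau, Open problems in geometry, in \emph{Chern: a great geometer of the twentieth century}, International Press, 1992.
\end{thebibliography}

\end{document}
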